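\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,a4wide,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cop}{\operatorname{c}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\eps}{\varepsilon}

\title{Can the Cop Number of a Metric Graph be Computed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cop number of a space is the least number of pursuers needed to hunt down an evader of the same speed. On finite graphs it is computable, and any fixed number of cops can be tested in polynomial time. We show that it is not computable for the simplest geodesic spaces, namely metric graphs. There is one fixed graph for which, given edge lengths in $\mathbb Q(\sqrt2)$, it is undecidable whether $22$ cops win. This holds whether the cops must catch the robber or only come arbitrarily close. The proof uses the positions of the cops on long edges as the registers of a machine. With integer lengths written in binary, the same construction makes the classical game EXPTIME-complete on the subdivisions of one fixed graph. It also shows, without any complexity assumption, that the classical game is not fixed-parameter tractable for the feedback edge number.
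\end{abstract}

\section{Introduction}

The cop number~\cite{AF84,NW83} is a much studied measure of how hard it is to hunt down an evader in a network. A team of cops and one robber, all visible and all equally fast, move in turns, and the cop number is the size of the smallest team that wins. The continuous counterpart of this game goes back to Rado's problem of the lion and the man~\cite{Lit53}. Mohar~\cite{Moh22} defined the cop number of an arbitrary compact geodesic space, and this invariant has since been studied for surfaces, manifolds and other spaces~\cite{Geo23,IMW24}. The simplest such spaces are \emph{metric graphs}, in which every edge is a segment of a given length.

For an $n$-vertex graph one can decide in $O(kn^{k+2})$ time whether $k$ cops win~\cite{PPV22}. This problem is W[2]-hard in~$k$~\cite{FGKNS10}, needs $n^{k-o(1)}$ time under the SETH~\cite{BPU18}, and is EXPTIME-complete when $k$ is part of the input~\cite{Kin15}. It is fixed-parameter tractable for the vertex cover number~\cite{GZ23}. Much less is known in continuous spaces, where there are infinitely many positions. For a related game among polyhedral obstacles, Reif and Tate~\cite{RT93} proved hardness for exponential time and gave algorithms that succeed when the evader can keep a prescribed clearance. To our knowledge, it has remained open whether the cop number of a finitely described geodesic space can be computed at all, even for metric graphs.

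Our starting point is an idea of Fluschnik et al.~\cite{FKMNNT17}, who compute the hyperbolicity of graphs consisting of few long paths in linear time. They describe a point on such a path by one number, its offset. Every distance is then a minimum of a few linear forms in the offsets, so a question about four points reduces to integer programs of constant dimension. The same description applies to pursuit. A position is a vector of $k+1$ offsets, and a race to a vertex is a linear inequality. One might therefore expect an algorithm. However, a game can repeat its races indefinitely. We show that the robber can force the cops to carry their offsets from one race to the next, so that the offsets become registers and the inequalities become tests.

\paragraph{Our contributions.}
Table~\ref{tab:results} lists the results. In each of them the underlying graph and the number of cops are fixed, and only the edge lengths vary.
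\begin{itemize}
\item Our main result is that the cop number of a metric graph is not computable. The proof covers both of Mohar's winning conditions, and also the game in which all steps have length one.
\item For integer lengths, the same proof applies to the classical game on the subdivided graph. With lengths in binary, a constant number of cops already gives EXPTIME-completeness.
\item With lengths in unary, no fixed polynomial bounds the running time for all underlying graphs. This excludes fixed-parameter algorithms for the covering path number, the feedback edge number and the number of vertices of degree at least three. These are the three parameters for which Fluschnik et al.\ obtain linear time with a polynomial parameter dependence.
\end{itemize}

\begin{table}[t]
\centering
\caption{Complexity of deciding whether $k$ cops win, for suitable fixed $B$ and $k$. Here $B$ is the underlying graph and $n$ is the order of its subdivision. In the last row, $B$ and $k$ depend on the arbitrary constant~$\beta$.}
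\label{tab:results}
\begin{tabular}{lllr}\toprule
Edge lengths & Game & Complexity & \\\midrule
in $\mathbb Q(\sqrt2)$ & metric & undecidable & [Theorem~\ref{thm:undecidable}]\\
integers, binary & classical & EXPTIME-complete & [Theorem~\ref{thm:exptime}]\\
integers, unary & classical & not in $O(n^\beta)$ time & [Theorem~\ref{thm:fen}]\\\bottomrule
\end{tabular}
\end{table}

Several further ingredients are adapted from earlier work. Punishing a cheating cop by an escape to a safe place, from which the game restarts, comes from the hardness proofs of Goldstein and Reingold~\cite{GR95}, Mamino~\cite{Mam13} and Kinnersley~\cite{Kin15}. Evasion in graphs without short cycles and guarding by shadows are due to Aigner and Fromme~\cite{AF84}. Our counter games are a variant of energy games~\cite{BFLMS08}. Irrational constants were used by Miller~\cite{Mil00} to simulate counter machines with timed automata. Unconditional lower bounds for games with a fixed number of pieces go back to Adachi, Iwata and Kasai~\cite{AIK84}. What is new here is a way to store real numbers in the delays of the cops, although every player is free to stop or turn around at any time.

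\section{Preliminaries and Basic Observations}

We write $[m]=\{1,\dots,m\}$. For real $t$, let $\{t\}$ be its fractional part and $\|t\|$ its distance to the nearest integer.

\paragraph{Metric graphs.}
A metric graph $X$ arises from a finite connected simple graph $B$ by turning each edge $e$ into a segment of length $|e|>0$. We write $\dist$ for the shortest-path metric on its points. The \emph{star} of a vertex is the union of the edges at that vertex; it is a tree. If all lengths are integers, then $G(X)$ is the subdivision of $B$ in which each edge $e$ becomes a path with $|e|$ edges.

\paragraph{Cops and Robber.}
In the \emph{classical game} on a graph, $k$ cops and then the robber choose their vertices. The two sides then alternate, the cops first, and in a move each piece stays or goes to a neighbor. The cops win by occupying the vertex of the robber.

In the \emph{metric game}~\cite{Moh22} on $X$, the robber chooses the initial position and positive durations $\tau_1,\tau_2,\dots$ with infinite sum. In round $t$, he moves by at most $\tau_t$, and then each cop moves by at most $\tau_t$. The cops \emph{catch} him if a cop is at his position at the end of a round. They \emph{win} if the infimum, over all rounds, of his distance to the nearest cop is zero. Let $\cop(X)$ and $\cop_0(X)$ be the least numbers of cops that can win and catch, respectively. Then $\cop(X)\le\cop_0(X)$, and both are finite. We call the robber ``he'' and a cop ``she''.

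\begin{center}
\begin{minipage}{0.96\textwidth}
\textsc{Metric Cops and Robber}\smallskip\\
\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:} & A metric graph $X$ with lengths $a+b\sqrt2$, where $a,b\in\mathbb Q$, and an integer $k$.\\
\textbf{Question:} & Is $\cop(X)\le k$?
\end{tabularx}
\end{minipage}
\end{center}

Our robber always takes $\tau_t=1$, and he either waits or \emph{runs} at full speed along an edge of integer length.

\begin{lemma}\label{lem:run}
Let the robber stand at one end of an edge $e$ of integer length. If every cop is at distance more than $|e|+\eps$ from the other end, then he can run along $e$ and stay at distance more than $\eps$ from every cop.
\end{lemma}
\begin{proof}
After time $t$, he is within $|e|-t$ of the other end, and every cop is farther than $|e|+\eps-t$ from it.
\end{proof}

Our cops must handle all durations. They may assume that the robber moves along a shortest path, and they may split a round into finitely many shorter ones and answer these in turn. If a cop catches him in one of the parts, she follows him for the rest of the round. Thus we assume that a round ends whenever the robber reaches a vertex or another point named in the strategy, and we speak of elapsed time.

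Let a cop be in a tree $T\subseteq X$. A \emph{target} is a point of $T$ that is determined after each move of the robber and moves within $T$ by at most the duration of the round. The cop \emph{pursues} it by moving towards it within $T$ as far as she can. The \emph{gap} is their distance in $T$ at the end of a round.

\begin{lemma}\label{lem:pursue}
In a pursuit the gap never grows. While the target rests, the gap shrinks at unit rate until it is zero. The gap becomes zero in finite time, and at the latest when the target visits the starting point of the cop.
\end{lemma}
\begin{proof}
The first two claims are immediate. Root $T$ at the starting point of the cop. If the target ever passes her position, she reaches it in that round. Until she reaches it, it therefore stays below her, and she descends at full speed. This cannot go on forever.
\end{proof}

In particular, one cop catches a robber who is confined to a tree.

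Now let the robber stand on a vertex $y$, and let a cop be in the star of a vertex $y'$, at most $a$ away from $y'$ along that star. Give some edges $e$ at $y$ a \emph{partner} $e'$ at $y'$. The cop \emph{escorts} the robber by pursuing the following target in the star of $y'$. If the robber is on $e$ at distance $t$ from $y$, the target is the point of $e'$ at distance $\min\{t,|e'|\}$ from $y'$. If $e$ has no partner, the target is $y'$. The escort ends when the robber reaches a vertex other than $y$.

\begin{lemma}\label{lem:escort}
If the escort ends at the far end of an edge $e$ with partner $e'$, then the cop is within $\max\{0,a+|e'|-|e|\}$ of the far end of $e'$. If it never ends, then the gap becomes zero.
\end{lemma}
\begin{proof}
The gap never exceeds $a$. If $|e'|\ge|e|$, the target ends $|e'|-|e|$ away from the far end of $e'$. Otherwise it rests at that end for at least the last $|e|-|e'|$ time units. Both claims now follow from Lemma~\ref{lem:pursue}.
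\end{proof}

\section{Reduction from Counter Games}

In this section we turn a game with real-valued counters into a metric graph. We first give the construction, then the strategy of the robber, and then that of the cops.

\begin{definition}
The \emph{control} of a \emph{counter game} consists of a number $m\ge2$ of counters and a finite digraph of \emph{states}, without loops and with at most one arc between any two states. One state is initial. Each state has a nonempty family of \emph{options}, which are sets of its out-neighbors.

The \emph{data} are a positive integer $N$, an initial vector in $[0,N]^m$, an update vector in $[-N,N]^m$ for each arc, and bounds $\lo_\ell(q),\hi_\ell(q)\in[0,N]$ for each state $q$ and each $\ell\in[m]$.

A configuration $(q,\gamma)$ is \emph{legal} if $\lo_\ell(q)\le\gamma_\ell\le\hi_\ell(q)$ for all $\ell$. At an illegal configuration, \emph{Refuter} wins. At a legal one, \emph{Prover} picks an option $S$ of $q$. If $S=\emptyset$, Prover wins. Otherwise Refuter picks $r\in S$, and the play moves to $r$ and adds the update of $(q,r)$ to $\gamma$. The game is \emph{terminating} if its game tree is finite.
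\end{definition}

\paragraph{Construction.}
Fix a counter game, and set
\[
d=2m,\quad k=d+2,\quad D=20,\quad U=N+8D,\quad \lambda=9U,\quad L=10U,\quad M=2\lambda+4D.
\]
We first replace the counters by \emph{lags} $x_0,\dots,x_d$ that are only bounded from above. The indices $0,\dots,d$ are called \emph{tracks}. For $\ell\in[m]$ put
\[
x_{2\ell-1}=1+\gamma_\ell,\quad x_{2\ell}=1+N-\gamma_\ell,\quad
\theta_{2\ell-1}(q)=1+\hi_\ell(q),\quad \theta_{2\ell}(q)=1+N-\lo_\ell(q).
\]
On track $0$ we always have $x_0=2$ and $\theta_0=3D$. A configuration is legal exactly if $x\le\theta(q)$, and in that case all lags are at least $1$.

Add two \emph{start states}. Each has one arc, leading to the initial state, and one option, consisting of the initial state. At a start state, $x_i=\theta_i=0$ for $i\ge1$, and this configuration counts as legal. Let $w_i(p,q)$ be the change of $x_i$ along the arc $(p,q)$. On the two new arcs, it is the change that produces the initial configuration. Then $w_0=0$, $|w_i|\le U$ and $0\le\theta_i\le U-1$. The $k$ \emph{roles} are the $d+1$ tracks and one further role~$*$.

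A \emph{hideout} is the following metric graph, with all edges of length $3$. Take a prime $P\ge3k$. The \emph{core} consists of points $(\xi,\eta)$ and lines $(\mu,\nu)$, with $\xi,\mu\in[3k]$ and $\eta,\nu\in\mathbb Z_P$. Their colors are $\lceil\xi/3\rceil$ and $\lceil\mu/3\rceil$. A point and a line are adjacent if their colors differ and $\eta\equiv\mu\xi+\nu \pmod P$. The core is bipartite and has no $4$-cycle. Each color has $6P$ vertices, and each vertex has exactly three neighbors of every color other than its own. For $j\in[k]$, add a \emph{hub} $s_j$ adjacent to all core vertices of color $j$. The hub $s_1$ is the \emph{gate}. Every point is within $9/2$ of a hub, and any two hubs are within $9$. Hence the diameter of a hideout is less than $D$.

The metric graph $X$ has three \emph{boards}, indexed by $b\in\mathbb Z_3$. A board has a \emph{center} $\sigma$. For each state $q$, it has a \emph{state vertex} $q$, a vertex $q_i$ for each track $i$, and a vertex $q_S$ for each option $S$ of $q$. For a start state $z$, we write $z_*$ for the vertex of its only option. All edges outside the hideouts are called \emph{threads}. Each board has the following threads.
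\begin{enumerate}[(1)]
\item For every arc $(p,q)$: a thread $pq$ of length $L$, threads $p_iq_i$ of length $L+w_i(p,q)$, and threads $p_Sq_{S'}$ of length $L$ for all options $S$ of $p$ and $S'$ of $q$.
\item For all states $p,q$ joined by an arc in either direction, and every option $S$ of $p$ with $q\notin S$: a thread $p_Sq$ of length $L$.
\item A \emph{spoke} from $\sigma$ to every other vertex of the board. The spokes to $z$ and $z_0$, for a start state $z$, have length $\lambda+5D$. All others have length $\lambda$.
\end{enumerate}
For every board $b$, state $q$ and role $j$, add a hideout $H(b,q,j)$, which we call a hideout \emph{of} board~$b$. Let $g$ be its gate. Attach it as follows.
\begin{enumerate}[(1)]\setcounter{enumi}{3}
\item To board $b$, by the \emph{exit thread} $qg$ of length $L$.
\item To board $b$, by \emph{guard threads}. If $j$ is a track, these are $q_jg$ of length $L-\theta_j(q)$ and, if $j\ne0$, also $q_0g$ of length $L$. If $j=*$, they are $q_Sg$ of length $L$ for all options $S$ of $q$.
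\item To board $b+1$, by the \emph{access thread} $g\sigma$ of length $\lambda$, and by \emph{start threads} $vz$ of length $M$ and $vz_*$ of length $M-2D$, for every core vertex $v$ and both start states $z$.
\end{enumerate}
This completes the construction. The underlying graph depends only on the control.

The intended play is as follows. The robber runs through the state vertices, and cop $i$ follows on track $i$, arriving $x_i$ time units after him. If her lag exceeds $\theta_i(q)$, he wins the race to a hideout. There he is safe until all cops have come for him, and then the play restarts on the next board. Cop $*$, the \emph{warden}, selects the options. Cop $0$, the \emph{timer}, punishes hesitation: once she has caught up, she guards all track exits alone and frees the \emph{counter cops} $1,\dots,d$.

\begin{observation}\label{obs:basic}
\begin{enumerate}[(a)]
\item Every thread has length at least $\lambda$. Threads other than start threads have length at most $11U<2\lambda$, so they are shortest paths.
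\item No thread joins two hideouts or two boards. The hideouts of board $b$ are joined only to boards $b$ and $b+1$.
\item No thread at a board vertex $y\ne\sigma$ is shorter than the spoke to $y$.
\item Let a cop be within $U$ of a board vertex $y$. Let $yy'$ be a thread, other than a start thread, that does not contain her. Then her distance to $y'$ is her distance to $y$ plus $|yy'|$.
\end{enumerate}
\end{observation}
For (c), note that $L-3D\ge\lambda+5D$. For (d), any other route has length at least $2\lambda-U>12U$.

\paragraph{The strategy of the robber.}
Suppose that the game is terminating and that Refuter wins. Choose $0<\eps\le1/4$ such that every illegal configuration in the game tree has $x_i>\theta_i(q)+2\eps$ for some $i$. The robber will keep all cops at distance more than $\eps$.

Let the robber stand on a core vertex $v$. The position is \emph{critical} if one cop is within distance $2$ of $v$ and each other cop is within $\eps$ of a hub of the same hideout.

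\begin{lemma}\label{lem:hide}
Suppose that all cops are farther than $\eps$ from the robber. From a gate, he can safely run to a core vertex. On a core vertex, he can safely wait for one round or run to another core vertex, unless the position is critical.
\end{lemma}
\begin{proof}
A cop \emph{covers} a core vertex if she is within $3+\eps$ of it. By Lemma~\ref{lem:run}, the robber can run to any uncovered neighbor in the core. Suppose that a cop covers two nonadjacent core vertices. Her shortest paths to them have total length less than $9$, so one of them passes through a common neighbor $y$ of the two. Hence she is within $\eps$ of $y$, and she covers nothing but $y$ and its neighbors.

Let the robber be on the gate. No cop is within $\eps$ of the gate, so each cop covers at most three vertices of color $1$. One of these $6P>3k$ vertices is uncovered.

Let the robber be on a core vertex $v$. If all cops are at distance at least $2$, he waits. Otherwise, consider the $3(k-1)$ core neighbors of $v$. Apart from $v$, only a hub can be adjacent to two of them. So a cop covers at most one of them, unless she is within $\eps$ of a hub, where she covers at most three. Suppose that exactly $t$ of the $k-1$ hubs of their colors have a cop within $\eps$. Then at most $3t+(k-t)$ neighbors are covered. This is less than $3(k-1)$ unless $t=k-1$, and then the position is critical.
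\end{proof}

Let the robber stand on the state vertex $q$ of board $b$. Exit $j$ is \emph{closed} by any cop within $L+\eps$ of the gate of $H(b,q,j)$. If there is no such cop, it is \emph{open}, and he can safely run to this gate. The position is \emph{synchronized} with a legal configuration $(q,x)$ if the roles can be assigned bijectively to the cops so that the following hold.
\begin{enumerate}[(S1)]
\item Cop $i$ is within $U$ of $q_i$ for each track $i$, and the warden is within $U$ of some $q_S$. We call these vertices their \emph{anchors}.
\item For each track $i$ and each arc $(q,r)$, cop $i$ is at distance at least $L+x_i+w_i(q,r)-\eps$ from $r_i$.
\end{enumerate}

Suppose that the robber has just run to $q$ during the time interval $[0,T]$ and that a cop closes an exit. Her \emph{closing walk} is her trajectory during $[0,T]$, followed by a shortest path to the gate at unit speed. It has speed at most one and ends by time $T+L+\eps$.

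\begin{lemma}\label{lem:start}
From a critical position in a hideout $H$ of board $b-1$, the robber can safely run to a start state $z$ of board $b$. On arrival, some exit is open or the position is synchronized with the configuration at $z$.
\end{lemma}
\begin{proof}
Every cop is within $2$ of a vertex of $H$. The center of board $b$ is at distance $\lambda$ from $H$. All other vertices of board $b$, and all other hideouts, are at distance at least $2\lambda$ from $H$. This gives two bounds.
\begin{enumerate}[(i)]
\item A cop needs time at least $2\lambda-2=M-4D-2$ to reach a vertex of board $b$ other than the center.
\item For a start state $z$, a cop needs time at least $M+2$ to reach $z$ or $z_0$, unless she arrives along a start thread of $H$. Indeed, she needs $2\lambda+5D-2$ to arrive along the spoke, and $3\lambda-2$ to arrive along any other thread.
\end{enumerate}
At most one cop is on a start thread. Choose $z$ such that no cop is on a thread from $H$ to $z$. All cops are farther than $\eps$ from the core vertices, and hence farther than $M+\eps$ from $z$. So the robber can run to $z$.

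Assume that all exits are closed, and consider a closing walk for exit $j$. It ends by time $M+L+\eps<4\lambda-2$. By Observation~\ref{obs:basic}(b), a route from $H$ to $H(b,z,j)$ through board $b+1$ uses at least four threads. So the walk reaches the gate along a thread from board $b$. This thread does not start at $z$, since the walk would then last longer than $M+\eps+L$. For $j\ne0$, it does not start at $z_0$ either, by (ii). Hence the walk visits $z_j$ at some time $s$ with
\[
M-4D-2\le s\le M+3D+\eps .
\]
At time $M$, the cop is therefore within $U$ of $z_j$. The vertices $z_j$ are more than $2U$ apart, so the $k$ exits are closed by $k$ different cops. This proves (S1).

Let $r$ be the initial state, and let $i\ge1$. The guard thread from $z_i$ has length $L$. By Observation~\ref{obs:basic}(d), cop $i$ is on this thread or within $\eps$ of $z_i$. In both cases, her distance to $r_i$ is at least $L+w_i(z,r)-\eps$. Since $x_i=0$, this is (S2).

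By (ii), the timer has not visited $z_0$ and is at distance at least $2$ from it. She is not on the thread $z_0r_0$, because entering it from $r_0$ and coming within $U$ of $z_0$ takes time at least $3\lambda-2-U>M$. So her distance to $r_0$ is at least $L+2$, which is (S2) for track $0$.
\end{proof}

\begin{lemma}\label{lem:step}
Let the position be synchronized with a configuration $(p,x)$ of the game tree, and let the warden have the anchor $p_S$. Let $q\in S$ and $x'=x+w(p,q)$. Then the robber can safely run to $q$. On arrival, some exit is open, or $(q,x')$ is legal and the position is synchronized with it.
\end{lemma}
\begin{proof}
Since $q\in S$, no anchor is joined to $q$ by a thread. Every cop is thus at distance at least $2\lambda-U>L+\eps$ from $q$, and the robber can run there.

Assume that all exits at $q$ are closed. Take a closing walk, and put in front of it a shortest path from the anchor of its cop. The result has length at most $U+2L+\eps<3\lambda$. So it contains a path from the anchor to the gate with at most two threads. No anchor is joined to a hideout $H(b,q,j)$. The path therefore has exactly two threads, and its middle vertex is one of the vertices $q$, $q_i$, $q_{S'}$ of board $b$. The closing walk visits this vertex at some time $s$. The construction leaves three possibilities.
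\begin{itemize}
\item The warden goes through some $q_{S'}$ and closes exit $*$. Then $L-U\le s\le L+\eps$.
\item Cop $i$ goes through $q_i$ and closes exit $i$. By (S2) and the length of her guard thread,
\begin{equation}\label{eq:window}
L+x_i'-\eps\le s\le L+\theta_i(q)+\eps .
\end{equation}
\item The timer goes through $q_0$ and closes an exit $i\ge1$. This is impossible, since by (S2) her walk would last at least $(L+2-\eps)+L>2L+\eps$.
\end{itemize}
So each exit is closed by the cop of the same role, and \eqref{eq:window} holds on every track. By the choice of $\eps$, the configuration $(q,x')$ is legal. In particular, $x_i'\ge1$ for all $i$. The bounds on $s$ now show that at time $L$ every cop is within $U$ of her new anchor. This is (S1).

By (S2) for the old position, cop $i$ has not yet visited $q_i$ and is at distance at least $x_i'-\eps$ from it. Let $(q,r)$ be an arc, so that $r\ne p$. She is not on the thread $q_ir_i$, because entering it from $r_i$ and coming within $U$ of $q_i$ takes time at least $2(\lambda-U)>L$. Observation~\ref{obs:basic}(d) now gives (S2).
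\end{proof}

\begin{lemma}\label{lem:robber}
If Refuter wins a terminating counter game, then the robber can keep $k$ cops at distance more than $\eps$ forever, wherever they start.
\end{lemma}
\begin{proof}
There are more than $k$ hideouts, and each cop is within distance $3$ of at most one. The robber starts in the core of a hideout that is farther than $3$ from all cops. He applies Lemma~\ref{lem:hide} until the position is critical, and then Lemma~\ref{lem:start}.

Whenever he finds an open exit, he runs to its gate and returns to Lemma~\ref{lem:hide}. Otherwise, the position is synchronized with a legal configuration from which Refuter wins. The option $S$ of the warden's anchor then contains a state $q$ that keeps Refuter winning. The robber runs to $q$ by Lemma~\ref{lem:step}.
\end{proof}

\paragraph{The strategy of the cops.}
The cops first drive the robber into a hideout, then drive him out along a start thread, and finally play the counter game.

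\begin{lemma}\label{lem:confine}
From any position, four cops can catch the robber or force him onto a vertex of a hideout. From then on, one \emph{sentinel} per board can keep him off the vertices of that board. She is on its center whenever he is on a vertex.
\end{lemma}
\begin{proof}
Place a sentinel on each center. Whenever the robber is on a vertex $y$, each sentinel escorts him from her center. The partner of a thread from $y$ to a non-center vertex of her board is the spoke to that vertex. Other edges have no partner.

By Lemma~\ref{lem:escort} and Observation~\ref{obs:basic}(c), he is caught if he leaves $y$ and arrives at another board vertex. If he arrives at a hideout vertex, all sentinels are on their centers again. A robber who avoids the hideouts is therefore confined to one edge or, once he has visited a vertex, to its star. There the fourth cop catches him.
\end{proof}

\begin{lemma}\label{lem:launch}
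From any position, $k$ cops can catch the robber or reach the following position for some hideout $H$. The robber is on a start thread from a core vertex $v$ of $H$ to a state vertex $z$, at distance $D$ from $v$. One cop is within $D$ of $v$, and every other cop is in $H$ or on its access thread.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:confine}, we may assume that the robber is confined to a hideout $H$ of board $b$ and the interiors of its threads.

Let $T_j$ be the tree formed by the edges of $H$ at $s_j$. We define a map $\varphi_j\colon X\to T_j$. A point at distance $t<3$ from a core vertex $v\in H$ of color $j$ is mapped to the point of $vs_j$ at distance $t$ from $v$. All other points are mapped to $s_j$. Vertices of color $j$ are at least $6$ apart, so $\varphi_j$ is well defined and does not increase distances. It fixes $s_j$ and the vertices of color $j$. We call the image of the robber under $\varphi_j$ his $j$th \emph{shadow}.

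A cop who is not a sentinel walks to the gate. If the robber is then inside a thread at the gate, she pursues him along it and catches him. Otherwise she pursues his first shadow in $T_1$. By Lemma~\ref{lem:pursue}, he can no longer visit the gate, so he can enter no threads except start threads.

All remaining cops, except the sentinel of board $b+1$, now walk into $H$. If the robber is not on a vertex, one of them walks within $H$ to an end of his edge and pursues him along it, until he is on a vertex. If she enters a start thread in this way, he is trapped on it and is caught. So we may assume that the robber is on a vertex of $H$, that $k-1$ cops are in $H$, and that the last cop is on the center of board $b+1$.

The cops now proceed as follows, stopping as soon as the robber is at distance $D$ from $H$ on a start thread. The last cop walks into $H$ along the access thread. The other $k-1$ hubs are assigned to the cops other than the one at $T_1$. Each of them goes to her hub $s_j$ and pursues the $j$th shadow in $T_j$. In finite time, all gaps are zero. From then on, the robber cannot visit a vertex of $H$, so he is confined to one edge. At most two cops are needed to keep him off its ends in $H$, and a third cop pursues him along it.

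Unless he is caught, he therefore reaches distance $D$ from a core vertex $v$ on a start thread. At that moment, one cop is within $D$ of $v$, and all others are in $H$ or on the access thread. Suppose that his thread ends at a vertex $z_*$. He still has to travel $M-3D=2\lambda+D$, and in this time one of the other cops reaches $z_*$ through the gate and the center. The cop near $v$ reaches $v$ no later than he can, and then catches him on the thread. So his thread ends at a state vertex.
\end{proof}

\begin{lemma}\label{lem:cops}
If Prover wins a terminating counter game, then $k$ cops catch the robber from every position and for all durations.
\end{lemma}
\begin{proof}
Start from the position of Lemma~\ref{lem:launch}. The cop near $v$ becomes the warden, and the others take the tracks. The robber needs time at least $M-D=2\lambda+3D$ to reach $z$.

\emph{The start thread.} The warden reaches $v$ within time $D$. Meanwhile, the distance $t$ of the robber from $v$ stays between $0$ and $2D$. Afterwards she stays on the thread $vz_*$, at distance $\max\{0,t-2D\}$ from $v$. So she catches him if he returns to $v$, and she is on $z_*$ when he reaches $z$.

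Every other cop $i$ runs to $z_i$, through the gate and the center, and waits there. A counter cop needs time at most $2\lambda+D$, and the timer needs at most $2\lambda+6D$. When the robber reaches $z$, each counter cop is thus on $z_i$, and the timer is within $3D$ of $z_0$.

\emph{The board.} Suppose that the robber is on a state vertex $q$, and that Prover wins from $(q,x)$ by picking the option $S$. We maintain that the warden is on $q_S$, the timer is within $3D$ of $q_0$, and counter cop $i$ is within $x_i$ of $q_i$. This holds at $z$. Each cop now escorts the robber from her anchor, with the following partners.
\begin{enumerate}[(a)]
\item For a thread $qr$ with $r\in S$, cop $i$ uses $q_ir_i$. The warden uses $q_Sr_{S'}$, where $S'$ is a winning option at $(r,x+w(q,r))$.
\item For the exit thread of a track $i$, cop $i$ and the timer use their guard threads to the same gate.
\item For every other thread $qy$, the warden uses the thread $q_Sy$.
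\end{enumerate}
The thread in (c) exists and is no longer than $qy$. It comes from item (2) of the construction if $y$ is a state vertex, and from (1) if $y$ is the vertex of an option. It comes from (3) if $y$ is the center, from (5) if $y$ is the gate of exit $*$, and from (6) if $y$ is a core vertex.

Apply Lemma~\ref{lem:escort}. If the robber traverses a thread of type (a), the invariant holds at $r$. If he traverses one of type (b), cop $i$ catches him at the gate, because her distance from her anchor was at most $\theta_i(q)$. If he traverses one of type (c), the warden catches him. The counter game is terminating, so he can traverse only finitely many threads of type (a).

\emph{Hesitation.} Unless he is caught, the robber therefore stays on the start thread forever, or some escort never ends. In the first case, the timer eventually reaches $z_0$. In the second case, her gap eventually becomes zero. As soon as one of these two events occurs, the counter cops abandon their tracks, and the warden picks her further options arbitrarily.

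The gap of the timer stays zero in all later escorts, since none of her partner threads is longer than $L$. So she alone catches the robber at the end of any thread of type (b). The warden still catches him at $v$ and at the end of any thread of type (c). Hence he can never reach a hideout. The $d\ge4$ counter cops catch him by Lemma~\ref{lem:confine}.
\end{proof}

Putting the two strategies together gives the reduction.

\begin{theorem}\label{thm:reduction}
Let $X$ be built from a terminating counter game with $m$ counters, and let $k=2m+2$. If Prover wins, then $\cop_0(X)\le k$. If Refuter wins, then $\cop(X)>k$. If the data are integers, then $k$ cops win the classical game on $G(X)$ if and only if Prover wins.
\end{theorem}
\begin{proof}
The first two claims are Lemmas~\ref{lem:cops} and~\ref{lem:robber}. Now let the data be integers.

($\Rightarrow$) If Refuter wins, the robber of Lemma~\ref{lem:robber} moves only between vertices of $G(X)$, in rounds of duration one. His starting point is also safe against an initial move of the cops. So he wins the classical game.

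($\Leftarrow$) Let Prover win. Against a classical robber, all targets, distances and times in the strategy of Lemma~\ref{lem:cops} are integral. So the cops make only classical moves, and they win.
\end{proof}

\section{Irrational Edge Lengths}

The counters of a counter game are bounded, but a real counter can still hold an arbitrary integer $n$, as the fractional part of $n\alpha$ for an irrational $\alpha$. The difficulty is the zero test. Bounds are closed conditions, so they cannot check that a number is nonzero. We therefore compare with a positive precision register, which the program itself keeps shrinking.

We use the following consequence of Minsky's theorem~\cite{Min67}. There is a two-counter machine $\mathcal M$ such that no algorithm that halts on all inputs $n$ answers ``yes'' whenever $\mathcal M$ accepts from $(n,0)$ and ``no'' whenever it rejects. Its instructions are increment, decrement of a positive counter, branch on zero, accept and reject. To obtain $\mathcal M$, let it run the $i$th Turing machine on input $i$ when $n=2^i$.

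\begin{lemma}\label{lem:minsky}
There are a fixed control with ten counters and an algorithm that, given $n$, computes data in $\mathbb Q(\sqrt2)$ with the following property. If $\mathcal M$ halts from $(n,0)$, then the counter game is terminating, and Prover wins it if and only if $\mathcal M$ accepts.
\end{lemma}
\begin{proof}
Let $\alpha=\sqrt2-1$. For an integer $t\ge1$, let $p$ be the integer nearest to $t\sqrt2$. Then
\begin{equation}\label{eq:liouville}
\|t\alpha\|=\frac{|2t^2-p^2|}{t\sqrt2+p}>\frac1{4t}.
\end{equation}

\emph{A program with real registers.} We simulate $\mathcal M$ with four registers $y_1,y_2,\delta_1,\delta_2\in[0,1)$. If the counters of $\mathcal M$ hold $n_1$ and $n_2$, then
\[
y_\ell=\{n_\ell\alpha+\tfrac12\},\qquad \delta_\ell=\{h_\ell\alpha\}\ \text{ for some odd } h_\ell\ge1\qquad(\ell=1,2).
\]
Before each step of $\mathcal M$, we also require $\delta_1<1/(4(n_\ell+1))$ for $\ell=1,2$. The odd multiples of $\alpha$ are dense modulo $1$, so suitable initial values can be found by search.

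The program only adds constants and compares linear forms with constants. We check that no comparison ever results in a tie.
\begin{itemize}
\item To increment or decrement $n_\ell$, add $\pm\alpha$ to $y_\ell$ modulo $1$. One comparison tells which constant to add. There is no tie, since $t\alpha+\frac12$ is never an integer for $t\in\mathbb Z$.
\item To \emph{advance} $\delta_\ell$, add $2\alpha$ modulo $1$ in the same way. There is no tie, since $(h_\ell+2)\alpha$ is not an integer.
\item To test $n_\ell=0$, test whether $y_\ell-\delta_1<\frac12$ and $y_\ell+\delta_1>\frac12$. We have $|y_\ell-\frac12|=\|n_\ell\alpha\|$. This is $0<\delta_1$ if $n_\ell=0$, and otherwise it exceeds $\delta_1$ by~\eqref{eq:liouville}. So the test is correct and has no tie.
\item After each step of $\mathcal M$, advance $\delta_2$ until $2\delta_2<\delta_1$, and then advance $\delta_1$ until $2\delta_1<\delta_2$. Both loops end, by density. A tie would need $h_1=2h_2$ or $h_2=2h_1$, but both numbers are odd. The loops divide $\delta_1$ by more than $4$, which restores the requirement on $\delta_1$.
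\end{itemize}

\emph{The counter game.} The comparisons involve only the ten forms
\[
y_1,\quad y_2,\quad \delta_1,\quad \delta_2,\quad y_1\pm\delta_1,\quad y_2\pm\delta_1,\quad 2\delta_2-\delta_1,\quad 2\delta_1-\delta_2 .
\]
Their values lie in $[-1,2]$. Let $N=3$, and store each form, increased by $1$, in a counter. Adding a constant to a register then adds a constant vector to the counters.

Each instruction becomes a state. Unless stated otherwise, its bounds are $0$ and $N$. An addition has one option, consisting of the next instruction. A comparison of a form $f$ with a constant $t$ has two singleton options. They lead to new states whose bounds demand $f\le t$ and $f\ge t$, respectively, and from there to the two continuations. The accepting state has the option $\emptyset$, and the rejecting state has unsatisfiable bounds. Subdividing arcs removes loops and multiple arcs.

Since there are no ties, a wrong claim about a comparison loses at once, and the correct claim is legal. So the game tree consists of the run of the program, with one extra leaf for each comparison. The lemma follows.
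\end{proof}

\begin{theorem}\label{thm:undecidable}
There is a fixed graph $B$ such that, given edge lengths in $\mathbb Q(\sqrt2)$ for $B$, it is undecidable whether the resulting metric graph $X$ has $\cop(X)\le22$. In particular, \textsc{Metric Cops and Robber} is undecidable. The same holds for $\cop_0(X)\le22$, and for both winning conditions when all rounds have duration one.
\end{theorem}
\begin{proof}
Given $n$, compute the counter game of Lemma~\ref{lem:minsky} and its metric graph $X$. Here $k=2\cdot10+2=22$. The underlying graph does not depend on $n$, and all lengths lie in $\mathbb Q(\sqrt2)$.

If $\mathcal M$ accepts, then $22$ cops catch the robber for all durations, by Lemma~\ref{lem:cops}. If $\mathcal M$ rejects, then the robber keeps a positive distance in rounds of duration one, by Lemma~\ref{lem:robber}. An algorithm for any of the stated questions would thus separate the accepted from the rejected inputs. This contradicts the choice of $\mathcal M$.
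\end{proof}

\section{Parameter Feedback Edge Number}

We now turn to integer lengths. Let $\mathsf E=\mathsf{DTIME}(2^{O(|y|)})$, where $y$ denotes the input word. By a theorem of Chandra, Kozen and Stockmeyer~\cite{CKS81}, $\mathsf E$ is the class of languages accepted by alternating Turing machines in linear space.

\begin{lemma}\label{lem:alternation}
For every language $A\in\mathsf E$ there is a fixed control with the following property. From a nonempty word $y$, one can compute in polynomial time integer data with $N=2^{|y|+1}$ such that the counter game is terminating, and Prover wins it if and only if $y\in A$.
\end{lemma}
\begin{proof}
Take an alternating linear-space machine for $A$. After enlarging its alphabet and adding a clock, we may assume that it has one tape, uses only the $|y|$ input cells, and halts on all computation paths. Let each cell hold $r$ bits.

For each of the $r$ bit positions, the bits to the left of the head form one stack, and the remaining bits form another. Store each stack in a counter, as a binary number with a leading $1$ marking the bottom. These numbers are less than $N$. A push is a doubling followed by adding a bit, and a pop is a halving with remainder. With one auxiliary counter, both are fixed loops of constant additions and comparisons.

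Translate this program as in Lemma~\ref{lem:minsky}, using the alternatives $f\le t$ and $f\ge t+1$ for an integer comparison. An existential step has one singleton option for each successor. A universal step has one option containing all successors. The control does not depend on $y$.
\end{proof}

\begin{theorem}\label{thm:exptime}
There are a fixed graph $B$ and a fixed $k$ such that the following problem is EXPTIME-complete. Given integer edge lengths for $B$ in binary, do $k$ cops win the classical game on the corresponding subdivision? Deciding $\cop(X)\le k$ for the corresponding metric graph is EXPTIME-hard.
\end{theorem}
\begin{proof}
The subdivision has exponential size and $k$ is constant, so the first problem is in EXPTIME. By padding, $\mathsf E$ contains an EXPTIME-complete language. Apply Lemma~\ref{lem:alternation} and Theorem~\ref{thm:reduction} to it. All lengths are $O(N)$, so they have $O(|y|)$ bits.
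\end{proof}

\begin{theorem}\label{thm:fen}
For every $\beta$ there are a graph $B$ and a number $k$ such that no deterministic algorithm decides in $O(n^\beta)$ time whether $k$ cops win on a given $n$-vertex subdivision of $B$. Consequently, the classical problem is not fixed-parameter tractable for the feedback edge number, the covering path number, or the number of vertices of degree at least three, even when these are combined with $k$.
\end{theorem}
\begin{proof}
Choose an integer $\beta'$, depending only on $\beta$ and the machine model, such that a Turing machine can write down an $n$-vertex subdivision of a fixed graph and run an $O(n^\beta)$-time algorithm on it in $O(n^{\beta'})$ steps. By the time hierarchy theorem~\cite{HS65}, some $A\in\mathsf E$ cannot be decided in $O(2^{\beta'|y|})$ steps.

Let $B$ and $k$ come from the control for $A$ in Lemma~\ref{lem:alternation}. For a word $y$, the graph $G(X)$ has $n=O(2^{|y|})$ vertices. By Theorem~\ref{thm:reduction}, an $O(n^\beta)$-time algorithm would decide $A$ in $O(2^{\beta'|y|})$ steps, a contradiction.

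On the subdivisions of $B$, all three parameters are bounded by the number of edges of $B$. A fixed-parameter algorithm would thus run on them in $O(n^\beta)$ time, with $\beta$ independent of $B$.
\end{proof}

\section{Conclusion}

Offsets along long paths make a question about four points easy~\cite{FKMNNT17}. In a pursuit game, the same offsets can store the memory of an arbitrary computation. As a result, the cop number cannot be computed for any class of spaces that contains the metric graphs with lengths in $\mathbb Q(\sqrt2)$. In particular, no computable discretization of a metric graph preserves its cop number in general.

We close with three questions. First, our undecidability proof needs irrational lengths. For rational lengths we only show that the metric game is EXPTIME-hard, and we do not know whether it is decidable. Second, we made no attempt to minimize the number $22$. What is the least number of cops for which the problem is undecidable? Third, our graphs are far from planar. Can one decide whether two cops win on a planar metric graph, or in a polygon with holes?

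\end{document}
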